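\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{{\mathbb{P}^1}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\co}{\mathrm{Conf}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\ul}{{\underline{\lambda}}}
\newcommand{\um}{{\underline{\mu}}}
\newcommand{\Cnreg}{\C^n_{\mathrm{reg}}}
\newcommand{\Pnreg}{(\p)^n_{\mathrm{reg}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Hecke modifications and tensor invariants]{Hecke modifications, Schubert classes and tensor invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a complex reductive group and a sequence of minuscule weights, Kamnitzer attached a family of affine varieties over a configuration space. Using the geometric Satake correspondence, he identified the middle cohomology of a fibre, together with its monodromy, with the invariants in a tensor product. We give an elementary proof of this theorem. Each fibre is the nonvanishing locus of an explicit determinant on a product of flag varieties, and it is paved by affine cells indexed by closed lattice paths. The invariants then come out of Chevalley's formula. The proof uses neither geometric Satake nor perverse sheaves.
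\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a connected complex reductive group with Langlands dual $G^\vee$, and let $\ul=(\lambda_1,\dots,\lambda_n)$ be minuscule dominant weights of $G$. Put $V=V^{\lambda_1}\otimes\dots\otimes V^{\lambda_n}$. The stabilizer $\Sigma_\ul$ of $\ul$ in the symmetric group permutes the factors of $V$, and so acts on $V^G$.

For $SL_2$ and $SL_m$, such representations occur in the knot homology theories of Seidel--Smith \cite{SS} and Manolescu \cite{M}, as the middle cohomology of certain varieties of matrices. Kamnitzer \cite{Ka} found the corresponding varieties for all $G$ and $\ul$ inside the Beilinson--Drinfeld Grassmannian. For $x$ in the space $\Pnreg$ of $n$-tuples of distinct points, let
\begin{equation*}
\begin{aligned}
U_x=\big\{(P,\phi):\ &P\text{ is a $G^\vee$-bundle on $\p$ isomorphic to the trivial one},\\
&\phi\text{ trivializes $P$ away from $x_1,\dots,x_n$},\\
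&\phi\text{ has Hecke type $\lambda_i$ at $x_i$}\big\}.
\end{aligned}
\end{equation*}
This is the variety ${}_0\Gr^\ul_x$ of \cite{Ka}. The $U_x$ form a family $U\to\Pnreg$, which descends to
\[
p:U/\Sigma_\ul\longrightarrow\co_\ul:=\Pnreg/\Sigma_\ul .
\]
Unless $\sum\lambda_i$ lies in the root lattice of $G$, the family is empty and $V^G=0$. So we assume that it does, and we set $d=\la\rho,\sum\lambda_i\ra$, where $\rho$ is half the sum of the positive roots of $G^\vee$. Cohomology has complex coefficients. The main result of \cite{Ka} (Propositions 2.8 and 5.1 there, with the discussion preceding the former) is the following.

\begin{Theorem}\label{th:main}
\begin{enumerate}
\item The morphism $p$ is smooth, and its fibres are affine varieties of dimension $2d$.
\item For each $k$, the sheaf $R^kp_*\C$ is a local system with stalks $H^k(U_x)$, and the monodromy action of $\pi_1(\co_\ul)$ factors through $\Sigma_\ul$.
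\item There is a $\Sigma_\ul$-equivariant isomorphism $V^G\cong H^{2d}(U_x)$.
\end{enumerate}
\end{Theorem}

The original proof lets all the points collide, retracts the resulting variety onto a fibre of a convolution map, and applies the geometric Satake correspondence \cite{MVi}. Equivariance comes from the commutativity constraint of the Satake category, and affineness is reduced to a matrix model in type A. The later study of this monodromy by McGerty--Nevins \cite{MN} also goes through geometric Satake.

We keep the points apart. Then $U_x$ is an open subset of a product $Y$ of flag varieties, and Schubert classes identify $H^*(Y)$ with $V$. We make three observations about the inclusion $U_x\subset Y$.
\begin{enumerate}
\item[(a)] Both $U_x$ and its complement are unions of explicit affine cells. So $H^*(Y)\to H^*(U_x)$ is onto, which determines the monodromy, and counting cells gives $\dim H^{2d}(U_x)=\dim V^G$.
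\item[(b)] $U_x$ is the locus where an explicit map $T^*Y\to TY$ is invertible. So $U_x$ is affine, and $c_1(Y)$ vanishes on it.
\item[(c)] The class $c_1(Y)$ acts on $V$ as a principal nilpotent. Together with a degree bound for line subbundles of a trivial bundle, this forces $V\to H^{2d}(U_x)$ to kill every nontrivial summand of $V$.
\end{enumerate}
Section 2 contains the whole proof. Its inputs are the Bruhat decomposition, the formulas of Chevalley and Weyl, the standard basis of a minuscule representation, and Poincar\'e--Verdier duality.

Two complements are also proved in \cite{Ka}: a description of the family near a collision of two points, and a comparison with the matrices of \cite{SS,M}. Our proof of Theorem \ref{th:main} needs neither. We include their short proofs in sections 3 and 4 for completeness, and claim nothing new there.

Each ingredient has precedents. The cells in (a) refine the stratification by isomorphism types of intermediate bundles in \cite[Proposition 2.7]{Ka}, which is credited there to Braverman. They are close to Haines's paving of minuscule convolution fibres \cite{H}, to the description of the components of those fibres by dominant paths in \cite{FKK}, and to the affine charts of Krylov--Perunov \cite{KP}, who also compute Poincar\'e polynomials. In (b) we make explicit the usual theta divisor of nontrivial bundles \cite{F}. The map is given by the rational $r$-matrix, whose role for these spaces is discussed in \cite{EP}. Affineness of such varieties is also known from their description as slices; see \cite{BFN}. The principal nilpotent in (c) goes back to Ginzburg \cite{Gi}, and Vasserot \cite{V} split it into Chevalley generators; see \cite{AN} for the minuscule case. What we add is a way of combining these ideas that makes the Satake equivalence unnecessary.

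\section{The fibration}

\subsection{Minuscule orbits}
Fix a maximal torus and a Borel subgroup $T\subset B\subset G^\vee$, with Weyl group $W$. Weights of $G$ are cocharacters of $T$. The letters $\alpha,\gamma$ denote roots of $G^\vee$, so the coroots $\alpha^\vee$ are the roots of $G$. A weight $\lambda$ is minuscule if $\la\alpha,\lambda\ra\in\{-1,0,1\}$ for all $\alpha$. The weights of $V^\lambda$ are then the elements of $W\lambda$, each with multiplicity one.

Let $\Gr=G^\vee(\C((t)))/G^\vee(\C[[t]])$, and let $\Gr^\lambda$ be the $G^\vee(\C[[t]])$-orbit of $[t^\lambda]$. For minuscule $\lambda$, this group acts on $\Gr^\lambda$ through evaluation at $t=0$, and $\Gr^\lambda=G^\vee[t^\lambda]$ is a flag variety of dimension $\la2\rho,\lambda\ra$ (see \cite[section 2.1]{Z}). Its $T$-fixed points are the $[t^\mu]$ with $\mu\in W\lambda$. The tangent weights at $[t^\mu]$ are the roots $\alpha$ with $\la\alpha,\mu\ra=1$.

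By a \emph{paving} we mean a finite partition into locally closed pieces which can be ordered so that the union of each initial segment is closed. Given any system of positive roots $\Psi$, let $N_\Psi^\mu$ be the product of the root subgroups for those $\alpha\in\Psi$ with $\la\alpha,\mu\ra=1$. The Bruhat decomposition for $\Psi$ paves $\Gr^\lambda$ by the affine spaces
\[
N_\Psi^\mu\,[t^\mu]\cong N_\Psi^\mu,\qquad \mu\in W\lambda .
\]
When $\Psi$ is the set of roots of $B$, the closure of this cell is the Schubert variety $X_\mu$, of dimension $\la\rho,\lambda+\mu\ra$.

\subsection{Hecke modifications}
Put $Y=\Gr^{\lambda_1}\times\dots\times\Gr^{\lambda_n}$, so that $\dim Y=2d$. After a choice of local coordinates, pairs $(P,\phi)$ of Hecke type $\lambda_i$ at each $x_i$ correspond by gluing to points $y\in Y$. We write $P_{x,y}$ for the bundle. Concretely, if $y_i=[k_i]$ and $E$ is a representation of $G^\vee$, then sections of the associated vector bundle are $E$-valued rational functions which are regular away from the $x_i$ and lie in $k_iE[[t]]$ at $x_i$.

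A change of local coordinate fixes $G^\vee[t^\lambda]$ pointwise, so this correspondence is canonical. Thus
\[
U=\{(y,x)\in Y\times\Pnreg: P_{x,y}\text{ is trivial}\}.
\]
The group $\Sigma_\ul$ permutes the entries of both $y$ and $x$, while M\"obius transformations act on $x$ alone. Both actions preserve $U$. Hence, for questions local on the base, we may take $x$ in the set $\Cnreg$ of tuples of distinct points of $\C$, with local coordinates $t=z-x_i$.

\subsection{A paving by lattice paths}
A \emph{path} is a sequence $\um=(\mu_1,\dots,\mu_n)$ with $\mu_i\in W\lambda_i$. Write $\nu_i=\mu_1+\dots+\mu_i$ and $\nu_0=0$. By our assumption on $\sum\lambda_i$, the endpoint $\nu_n$ lies in the span of the coroots. The path is \emph{closed} if $\nu_n=0$, and \emph{dominant} if every $\nu_i$ is dominant.

For each weight $\nu$ we have the system of positive roots
\[
\Psi(\nu)=\{\alpha:\la\alpha,\nu\ra<0\}\cup\{\alpha<0:\la\alpha,\nu\ra=0\}.
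\]
Given a path, put $N_i=N^{\mu_i}_{\Psi(\nu_{i-1})}$. For $u_i\in N_i$ and $x\in\Cnreg$, consider the rational maps
\[
g_0=1,\qquad g_i(z)=u_1(z-x_1)^{\mu_1}\,u_2(z-x_2)^{\mu_2}\cdots u_i(z-x_i)^{\mu_i}.
\]
The $j$th factor is a regular $G^\vee$-valued function on $\C\smallsetminus\{x_j\}$. So the class of $g_n$ in the affine Grassmannian at $x_i$ is
\begin{equation}\label{eq:cell}
y_i=g_{i-1}(x_i)\,u_i\,[t^{\mu_i}]\in\Gr^{\lambda_i}.
\end{equation}
Let $C_\um\subset Y\times\Cnreg$ be the set of all $(y,x)$ obtained in this way.

\begin{Proposition}\label{th:paving}
\begin{enumerate}
\item The $C_\um$ pave $Y\times\Cnreg$, and \eqref{eq:cell} is an isomorphism $N_1\times\dots\times N_n\times\Cnreg\cong C_\um$.
\item For $(y,x)\in C_\um$ the following are equivalent: $\um$ is closed; $P_{x,y}$ is trivial; $\ad P_{x,y}$ has no nonzero global section vanishing at $\infty$.
\item If $\um$ is closed, then $\sum_i\dim N_i=d+e(\um)$, where
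\[
e(\um)=\#\{(i,\alpha):\alpha>0,\ \la\alpha,\nu_{i-1}\ra=0,\ \la\alpha,\nu_i\ra=-1\}.
\]
In particular $\sum_i\dim N_i=d$ exactly when $\um$ is dominant.
\end{enumerate}
\end{Proposition}

\begin{proof}
For (1), add the factors of $Y$ one at a time. Let $C$ be a cell of $\Gr^{\lambda_1}\times\dots\times\Gr^{\lambda_{i-1}}\times\Cnreg$. Then $g_{i-1}(x_i)$ is a regular function $C\to G^\vee$, so translation by it is an automorphism of $C\times\Gr^{\lambda_i}$. By \eqref{eq:cell}, the new cells over $C$ are the translates of the Bruhat cells for $\Psi(\nu_{i-1})$. The lexicographic order makes this a paving.

For (2), we use the telescoping identity
\[
g_n=h\,z^{\nu_n},\qquad h=\prod_{i=1}^n\big(z^{\nu_{i-1}}u_iz^{-\nu_{i-1}}\big)\,(1-x_i/z)^{\mu_i}.
\]
The roots occurring in $N_i$ satisfy $\la\alpha,\nu_{i-1}\ra\le0$, so $h$ is regular at $\infty$ as a map to $G^\vee$. Sections of $P_{x,y}$ are rational maps $s$ to $G^\vee$ such that $g_n^{-1}s$ is regular at finite points and $s$ is regular at $\infty$. Hence $s\mapsto h^{-1}s$ identifies $P_{x,y}$ with the bundle defined in the same way by $z^{\nu_n}$. If $\nu_n=0$, this bundle is trivial, and its adjoint bundle has only constant sections. If $\nu_n\ne0$, then $\la\alpha,\nu_n\ra<0$ for some root $\alpha$. The adjoint bundle then has the summand $\O(-\la\alpha,\nu_n\ra)$ of positive degree, which has a nonzero section vanishing at $\infty$.

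For (3), fix $\alpha>0$. The integers $\la\alpha,\nu_i\ra$ form a closed walk with steps $0,\pm1$. The root $\alpha$ occurs in $N_i$ when the $i$th step goes up from a negative height. The root $-\alpha$ occurs when it goes down from a height $\ge0$. As the walk is closed, there are as many up steps from negative heights as down steps from heights $\le0$. So $\pm\alpha$ together contribute the number of all down steps, plus the number of steps from $0$ to $-1$. The down steps are half of the nonzero steps. For each $i$, exactly $\dim\Gr^{\lambda_i}$ positive roots have $\la\alpha,\mu_i\ra\ne0$, so the total number of down steps over all $\alpha>0$ is $d$. Finally, $e(\um)=0$ says that none of the walks becomes negative.
\end{proof}

\subsection{Affine nature of the fibres}
The next result gives part (1) of Theorem \ref{th:main}, since $\Sigma_\ul$ acts freely on $\Pnreg$.

\begin{Proposition}\label{th:affine}
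The set $U$ is open in $Y\times\Pnreg$. Each $U_x$ is affine, and $c_1(Y)$ restricts to zero in $H^2(U_x)$.
\end{Proposition}

\begin{proof}
We may take $x\in\Cnreg$. For $y\in Y$, let $\mathfrak p_i\subset\mathfrak g^\vee$ be the Lie algebra of the stabilizer of $y_i$, and let $\mathfrak n_i$ be its nilradical. A nondegenerate invariant form identifies $\mathfrak n_i$ with the dual of $\mathfrak g^\vee/\mathfrak p_i$. We thus have a map of vector bundles on $Y$, depending algebraically on $x$:
\[
A_x:\ T^*Y=\bigoplus_i\mathfrak n_i\longrightarrow\bigoplus_i\mathfrak g^\vee/\mathfrak p_i=TY,
\qquad
A_x(a)_i=\sum_{j\ne i}\frac{a_j}{x_i-x_j}\bmod\mathfrak p_i .
\]
Since $\lambda_i$ acts on $\mathfrak g^\vee$ with weights in $\{-1,0,1\}$, the lattice of $\ad P_{x,y}$ at $x_i$ is $t^{-1}\mathfrak n_i+\mathfrak p_i+t\,\mathfrak g^\vee[[t]]$. A global section vanishing at $\infty$ is therefore a function $\sum_j a_j/(z-x_j)$, with $a_j\in\mathfrak n_j$, whose constant Laurent coefficient at each $x_i$ lies in $\mathfrak p_i$. In other words, these sections form the kernel of $A_x$ at $y$.

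By Proposition \ref{th:paving}(2), we get $U_x=\{\det A_x\ne0\}$, and $U$ is open. Now $\det A_x$ is a section of $(\det TY)^{\otimes2}$, which is ample because $Y$ is a product of flag varieties. So $U_x$ is affine. The same section trivializes this line bundle on $U_x$, so $2c_1(Y)$ restricts to zero.
\end{proof}

\subsection{Monodromy}
We now read off the topological consequences of the paving. They include part (2) of Theorem \ref{th:main}.

\begin{Proposition}\label{th:monod}
\begin{enumerate}
\item The restriction map $H^*(Y)\to H^*(U_x)$ is onto.
\item The sheaf $R^kp_*\C$ is a local system with stalks $H^k(U_x)$. Restriction is equivariant for $\pi_1(\co_\ul)$, acting on $H^*(Y)$ through $\Sigma_\ul$ by permutation of the factors. Hence the monodromy on $H^*(U_x)$ factors through $\Sigma_\ul$.
\item We have $\dim H^{2d}(U_x)=\dim V^G$.
\end{enumerate}
\end{Proposition}

\begin{proof}
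Take $x\in\Cnreg$. By Proposition \ref{th:paving}, both $U_x$ and $Y\smallsetminus U_x$ are paved by affine spaces, so their compactly supported cohomology vanishes in odd degrees. The long exact sequence shows that $H^*_c(U_x)\to H^*(Y)$ is injective. Statement (1) is its Poincar\'e dual.

Let $q$ be the projection of $U$ to $\Pnreg$. Over $\Cnreg$, the space $U$ is paved by trivial families of affine spaces. The long exact sequences show that $R^kq_!\C$ is zero there for odd $k$, and is an iterated extension of constant sheaves for even $k$. So it is a local system on $\Cnreg$, and by M\"obius invariance on all of $\Pnreg$. Since $q$ is smooth, Poincar\'e--Verdier duality identifies $R^kq_*\C$ with the dual of $R^{4d-k}q_!\C$. It is therefore a local system with stalks $H^k(U_x)$. The same holds for $p$, because $\Pnreg\to\co_\ul$ is a covering. Now $U/\Sigma_\ul$ is open in the bundle $(Y\times\Pnreg)/\Sigma_\ul$, whose monodromy permutes the factors of $Y$. Restriction is a map of local systems, and it is onto by (1). This proves (2).

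By duality and Proposition \ref{th:paving}(3), $\dim H^{2d}(U_x)=\dim H_c^{2d}(U_x)$ is the number of closed dominant paths. On the other hand, for $\nu$ dominant and $\lambda$ minuscule we have the classical rule
\[
V^\nu\otimes V^\lambda\cong\bigoplus_{\mu\in W\lambda,\ \nu+\mu\text{ dominant}}V^{\nu+\mu}.
\]
Indeed, multiply Weyl's character formula for $V^\nu$ by $\sum_{\mu\in W\lambda}e^\mu$. If $\nu+\mu$ is not dominant, then $\la\alpha,\nu+\mu\ra=-1$ for some simple $\alpha$, and the corresponding alternating sum vanishes. Applying this rule $n$ times shows that $\dim V^G$ is also the number of closed dominant paths.
\end{proof}

\subsection{The middle cohomology}
For $\alpha$ simple, let $f_\alpha\in\mathfrak g$ be the Chevalley generator of weight $-\alpha^\vee$. A minuscule representation $V^\lambda$ has a basis of weight vectors $v_\mu$, $\mu\in W\lambda$, with
\begin{equation}\label{eq:basis}
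f_\alpha v_\mu=\begin{cases}v_{\mu-\alpha^\vee}&\text{if }\la\alpha,\mu\ra=1,\\0&\text{otherwise;}\end{cases}
\end{equation}
see \cite[section 5A.1]{J} or \cite{Ge}. Fix one such basis for each $\lambda$. We identify $V$ with $H^*(Y)$ by sending
\[
v_\um=v_{\mu_1}\otimes\dots\otimes v_{\mu_n}\quad\text{to the class of}\quad X_\um=X_{\mu_1}\times\dots\times X_{\mu_n}.
\]
This identification is $\Sigma_\ul$-equivariant, since a permutation of the factors of $Y$ permutes the subvarieties $X_\um$ accordingly. A vector of weight $\nu$ has degree $2d-2\la\rho,\nu\ra$.

\begin{Lemma}\label{th:chev}
Multiplication by $c_1(Y)$ is the action on $V$ of $\sum_{\alpha\text{ simple}}c_\alpha f_\alpha$, for certain constants $c_\alpha>0$.
\end{Lemma}

\begin{proof}
Both operators are sums over the $n$ factors. So it suffices to treat $\Gr^\lambda$, with constants independent of $\lambda$. Chevalley's formula \cite{C} says that if $L$ is an equivariant line bundle whose fibre at $[t^\mu]$ has weight $\chi$, then
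\[
c_1(L)\cdot[X_\mu]=\sum\la\chi,\alpha^\vee\ra\,[X_{s_\alpha\mu}],
\]
summed over those $\alpha>0$ with $\dim X_{s_\alpha\mu}=\dim X_\mu-1$. The drop in dimension is $\la\alpha,\mu\ra\la\rho,\alpha^\vee\ra$. So the sum runs over the simple $\alpha$ with $\la\alpha,\mu\ra=1$, as in \eqref{eq:basis}.

For the determinant of the tangent bundle, $\chi=\frac12\sum_\gamma\la\gamma,\mu\ra\gamma$, summed over all roots. Put $\kappa(a,b)=\sum_\gamma\la\gamma,a\ra\la\gamma,b\ra$. This form is invariant under $s_\alpha$, so $2\kappa(\mu,\alpha^\vee)=\la\alpha,\mu\ra\kappa(\alpha^\vee,\alpha^\vee)$. The coefficient is therefore
\[
\la\chi,\alpha^\vee\ra=\tfrac12\kappa(\mu,\alpha^\vee)=\tfrac14\kappa(\alpha^\vee,\alpha^\vee)=:c_\alpha.\qedhere
\]
\end{proof}

Let $r:V=H^*(Y)\to H^{2d}(U_x)$ be projection to degree $2d$ followed by restriction. By Proposition \ref{th:monod}, it is surjective and $\Sigma_\ul$-equivariant.

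\begin{Lemma}\label{th:weights}
The map $r$ kills every weight vector of nonzero weight.
\end{Lemma}

\begin{proof}
Suppose that $r(v_\um)\ne0$, and let $\nu=\sum\mu_i$. Then $\la\rho,\nu\ra=0$ by degree, and $X_\um$ meets $U_x$. As $U_x$ is open, it contains a point $y$ of the dense cell of $X_\um$, so $y_i\in B[t^{\mu_i}]$ for all $i$.

Let $E$ be an irreducible representation of $G^\vee$, of highest weight $\chi$. Its $B$-stable line determines a subbundle $\O(-\sum_i\la\chi,\mu_i\ra x_i)$ of the vector bundle associated to $E$ and $P_{x,y}$. That vector bundle is trivial, so the subbundle has degree at most $0$. Hence $\la\chi,\nu\ra\ge0$ for every dominant $\chi$, and $\nu$ is a nonnegative combination of simple coroots. Since $\la\rho,\nu\ra=0$, it follows that $\nu=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(3)]
Let $\alpha$ be simple and let $v\in V$ be a weight vector. We claim that $r(f_\alpha v)=0$. By Lemma \ref{th:weights} we may assume that $v$ has weight $\alpha^\vee$. Then $f_\gamma v$ has nonzero weight for every simple $\gamma\ne\alpha$. So Lemmas \ref{th:chev} and \ref{th:weights} and Proposition \ref{th:affine} give
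\[
c_\alpha\,r(f_\alpha v)=r\big(c_1(Y)\cdot v\big)=0 .
\]
A nontrivial irreducible representation is spanned by its highest weight vector, which has nonzero weight, together with the images of the $f_\alpha$. Thus $r$ kills every nontrivial irreducible summand of $V$, and so $r:V^G\to H^{2d}(U_x)$ is onto. It is equivariant, and it is an isomorphism by Proposition \ref{th:monod}(3).
\end{proof}

\begin{Remark}
The paving also gives the Poincar\'e polynomial of $U_x$, namely $\sum q^{2d-2e(\um)}$ summed over closed paths. For $G=SL_2$ and $\ul=(\omega_1,\omega_1)$, the fibre is the complement of the diagonal in $\p\times\p$, and the polynomial is $q^2+1$. The class of the diagonal is $v_+\otimes v_-+v_-\otimes v_+$. It dies on $U_x$, leaving the sign representation $\bigwedge^2\C^2$.
\end{Remark}

\section{Semilocal geometry}

Now allow the points to collide. Let $\Gr^\ul\to(\p)^n/\Sigma_\ul$ be the variety of pairs $(P,\phi)$ whose Hecke type at each point $a$ is at most $\sum_{x_i=a}\lambda_i$. Let $U^\ul$ be the locus where $P$ is trivial. It is open, because the trivial bundle on $\p$ has no deformations. Subscripts denote restriction to a subset of the base. We use the factorization property \cite[section 5.3.10]{BD}: where one group of points stays disjoint from the others, $\Gr^\ul$ is the product of the families attached to the two groups.

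Suppose that $\lambda_i=\mu$ and that $\lambda_{i+1}=\mu^*$ is the highest weight of the dual representation. Take $x$ with $x_i=x_{i+1}=a\in\C$ and with no other coincidences. Let $\ul'$ and $x'$ be obtained by deleting these two entries. Let $D$ be a small disc of configurations in which the two points move to $a-u$ and $a+u$, and let $D'\cong D$ be the corresponding disc of pairs. The variety $S=U^{\ul'}_{x'}$ lies in $U^\ul_x$ as the locus where $\phi$ extends over $a$. The following statement and its proof are those of \cite[Lemma 3.2]{Ka}.

\begin{Lemma}
A neighbourhood of $S$ in $U^\ul_D$ is isomorphic, over $D\cong D'$, to a neighbourhood of $S\times\{o\}$ in $S\times U^{(\mu,\mu^*)}_{D'}$. Here $o$ is the trivial modification at $u=0$.
\end{Lemma}

\begin{proof}
By factorization, $\Gr^\ul_D\cong\Gr^{\ul'}_{x'}\times\Gr^{(\mu,\mu^*)}_{D'}$. The two spaces in the statement are open subsets of this product, and both contain $S\times\{o\}$. Their intersection is the required neighbourhood.
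\end{proof}

\section{Comparison with slices}

Let $G=SL_m$ and $\lambda_i=\omega_{\pi_i}$, so that $\sum\pi_i=mk$ for some integer $k$. A sequence of Hecke modifications of types $\lambda_1,\dots,\lambda_n$ at points $x_1,\dots,x_n\in\C$, not necessarily distinct, is a chain of $\C[z]$-modules
\[
\C[z]^m=L_0\supset\dots\supset L_n,\qquad\dim L_{i-1}/L_i=\pi_i,\qquad(z-x_i)L_{i-1}\subset L_i .
\]
Let $\widetilde U\to\C^n$ be the variety of such chains for which the last $PGL_m$-bundle is trivial. Forgetting $L_1,\dots,L_{n-1}$ maps it onto the part of $U^\ul$ lying over $\C^n/\Sigma_\ul$.

Give $\C^{mk}$ a basis $e_{a,b}$, with $0\le a<k$ and $1\le b\le m$. Let $S_{m,k}$ be the affine space of matrices $M$ with $Me_{a,b}=e_{a+1,b}$ for $a<k-1$. Let $\widetilde S$ be the variety of triples $(x,M,F_\bullet)$, where $x\in\C^n$, $M\in S_{m,k}$, and $\C^{mk}=F_0\supset\dots\supset F_n=0$ is a flag with $\dim F_{i-1}/F_i=\pi_i$ and $(M-x_i)F_{i-1}\subset F_i$. The next result is due to Ng\^o and to Mirkovi\'c--Vybornov; see \cite{MVy} and \cite[Theorem 4.1]{Ka}.

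\begin{Proposition}
There is an isomorphism $\widetilde U\cong\widetilde S$ over $\C^n$. It induces an isomorphism from $U^\ul_{\C^n/\Sigma_\ul}$ onto the image of $\widetilde S$ in $S_{m,k}\times\C^n/\Sigma_\ul$. For distinct $x_i$, it identifies $U_x$ with the variety of diagonalizable $M\in S_{m,k}$ having each $x_i$ as an eigenvalue of multiplicity $\pi_i$.
\end{Proposition}

\begin{proof}
The module $L_n$ defines a vector bundle $\mathcal E\subset\O^m$ of degree $-mk$. Its projectivization is trivial if and only if $\mathcal E\cong\O(-k)^m$. Since $\mathcal E$ splits into line bundles, this is equivalent to $H^0(\mathcal E((k-1)\infty))=0$. That condition says that $L_n$ contains no nonzero vector of degree less than $k$, or equivalently that the $z^ae_b$ with $a<k$ form a basis of $L_0/L_n$. In this basis $z$ acts by a matrix $M\in S_{m,k}$.

Conversely, $M$ determines $L_n$ as the kernel of the surjection $\C[z]^m\to\C^{mk}$ sending $z^ae_b$ to $M^ae_{0,b}$. These constructions work in families and are mutually inverse, and chains correspond to flags by $F_i=L_i/L_n$. This proves the first two claims. If the $x_i$ are distinct, then $\prod(M-x_i)=0$ makes $M$ diagonalizable, and $F_i$ must be the sum of the eigenspaces for $x_{i+1},\dots,x_n$.
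\end{proof}

For $\pi=(1,\dots,1,m-1,\dots,m-1)$, with $k$ entries of each kind, this family over the configuration space is Manolescu's, and for $m=2$ it is that of Seidel--Smith. The notations are matched in \cite[section 4.2]{Ka}.

\end{document}
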